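# The spectral Erdős book theorem from a single triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Ning proved that every $n$-vertex graph $G\ne T_{n,2}$ with spectral radius $\lambda\ge\lambda(T_{n,2})$ has an edge in at least $\max\{\lambda/3,\ \lambda-n/3,\ 2\lambda-n\}$ triangles. We give a one-page proof: maximize a quadratic form on the simplex, then apply inclusion–exclusion to one triangle. The same triangle lemma yields their edge-spectral bounds, and the main argument extends, with sharp constants, to larger cliques.

## 1. Introduction

Throughout, $G$ is a graph with $n\ge2$ vertices, $m$ edges, adjacency matrix $A$ and spectral radius $\lambda$. Its *booksize* $b$ is the largest number of triangles sharing an edge. The balanced complete bipartite graph $T_{n,2}$ has spectral radius $\sqrt{\lfloor n^2/4\rfloor}$.

Edwards (unpublished) and, independently, Khadžiivanov and Nikiforov [3] proved that $m>n^2/4$ implies $b>n/6$; see also [1]. Zhai and Lin [8] asked whether $\lambda>\lambda(T_{n,2})$ suffices, and obtained $b>2n/13$. Zhao, You, Zeng and Zhang [9] proved $b\ge\lambda/3$ when $\lambda\ge\sqrt m$, unless $G$ is complete bipartite apart from isolated vertices. Li, Liu and Ning answered the question of Zhai and Lin in the following strong form.

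**Theorem 1** ([5, Theorems 1.2 and 1.3]). *If $\lambda\ge\lambda(T_{n,2})$ and $G\ne T_{n,2}$, then*
$$b\ \ge\ \max\Big\{\frac\lambda3,\ \lambda-\frac n3,\ 2\lambda-n\Big\}.$$
*If $\lambda>\lambda(T_{n,2})$, then $b\ge\lfloor n/6\rfloor+1$.*

Balanced blow-ups of the triangular prism attain the first two bounds. Regular complete multipartite graphs attain the third.

**The known proof.** The only earlier proof I know is that of [5]. It builds on [9] and is a Perron-weighted form of the four-vertex double count in [1, 3]. It passes to a connected component and introduces two weighted subgraph counts. It proves an identity between them, a charging inequality summed over all vertex–triangle pairs, an upper bound on one count, and a structural lemma for the case where that count vanishes. Eliminating the two counts gives bounds in terms of $m$, which are then converted to bounds in terms of $n$.

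**What is new.** Section 2 proves Theorem 1 directly, without that double count, the auxiliary counts, a connectivity reduction, or an edge-spectral theorem. It uses only the existence of a nonnegative eigenvector for $\lambda$ and the weighted form of Mantel's theorem, whose one-line proof is included. Since $\lambda\ge2m/n$, it also reproves the classical $n/6$ theorem.

The idea is as follows. If $G$ is $d$-regular and contains a triangle, inclusion–exclusion on the three neighbourhoods gives $3d\le n+3b$, which is the desired bound. In general, maximizing $x^{\mathsf T}(A-\beta I)x$ over the simplex makes the weighted degrees on the support constant, up to a term $\beta x_v$. For a triangle of maximum weight and $\beta\ge b$, these terms absorb the overlaps of the three neighbourhoods.

Optimizing over the simplex is the method of Motzkin and Straus [6], and substituting a Perron vector is due to Wilf [7]. A diagonal term, of the opposite sign, appears in Bomze's work on maximum cliques [2]. The new step is to match the diagonal term to the booksize and to take a heaviest triangle.

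Sections 3 and 4 are supplements and are not needed for Theorem 1. I do not treat the stability and triangle-counting theorems of [5], or its classification of the extremal graphs for Theorem 1.

## 2. Proof of Theorem 1

A *weighting* is a nonnegative vector $x$ on the vertices with sum $1$. Write $x(U)=\sum_{v\in U}x_v$, so that $(Ax)_v=x(N(v))$. By Cauchy–Schwarz, a weighting supported on at most $k$ vertices has $\|x\|^2\ge1/k$. By Perron–Frobenius, there is a weighting $p$ with $Ap=\lambda p$, whether or not $G$ is connected.

The weighted Mantel theorem [6] says that every weighting of a triangle-free graph has $q:=x^{\mathsf T}Ax\le\frac12$. Indeed, the numbers $D_v=x(N(v))$ satisfy $D_u+D_v\le1$ on each edge $uv$, so
$$q^2=\Big(\sum_v x_vD_v\Big)^2\le\sum_v x_vD_v^2=\sum_{uv\in E}x_ux_v(D_u+D_v)\le \frac q2 .$$

**Lemma 2.** *Let $x$ be a weighting of a graph with booksize at most $\beta$, and let $K$ be a triangle with $x(K)$ maximum. Then*
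$$\sum_{v\in K}x(N(v))\le 1+\beta\,x(K).$$

*Proof.* Let $K=\{u,v,w\}$. By maximality, every common neighbour of $u$ and $v$ has weight at most $x_w$. Hence $x(N(u)\cap N(v))\le\beta x_w$, and similarly for the other two pairs. By inclusion–exclusion,
$$1\ \ge\ x\big(N(u)\cup N(v)\cup N(w)\big)\ \ge\ x(N(u))+x(N(v))+x(N(w))-\beta\,x(K).\qquad\square$$

**Proposition 3.** *If $G$ contains a triangle and $\beta=\max\{b,\frac{n-1}6\}$, then $\lambda\le\beta+\frac n3$.*

*Proof.* Let $x$ maximize $f(x)=x^{\mathsf T}Ax-\beta\|x\|^2$ over all weightings. Put $\rho=f(x)$, and let $S$ be the support of $x$.

Weight can be moved in either direction between two vertices of $S$, so the partial derivatives $2\big(x(N(v))-\beta x_v\big)$ are equal for all $v\in S$. Their $x$-weighted average is $2\rho$. Therefore
$$x(N(v))=\rho+\beta x_v\qquad(v\in S).\tag{1}$$

If $G[S]$ contains a triangle, then (1) and Lemma 2, applied to $G[S]$, give $3\rho+\beta x(K)\le1+\beta x(K)$. So $\rho\le\frac13$.

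If $G[S]$ is triangle-free, then $|S|\le n-1\le6\beta$. The weighted Mantel theorem gives $\rho\le\frac12-\frac{\beta}{|S|}\le\frac13$.

In both cases $(\lambda-\beta)\|p\|^2=f(p)\le\frac13$. Since $\|p\|^2\ge1/n$, the claim follows. $\square$

*Proof of Theorem 1.* We have
$$\lambda^2=p^{\mathsf T}A^2\mathbf 1=\sum_u p_u\sum_{v\in N(u)}d(v),\tag{2}$$
and $d(u)+d(v)\le n+b$ for every edge $uv$. So some vertex $u$ satisfies
$$\Big\lfloor\frac{n^2}4\Big\rfloor\le\lambda^2\le\sum_{v\in N(u)}d(v)\le d(u)\big(n+b-d(u)\big)\le\Big\lfloor\frac{(n+b)^2}4\Big\rfloor .$$
This gives $b\ge2\lambda-n$.

If $b=0$, equality holds throughout. Then $N(u)$ is an independent set of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, completely joined to the other $n-d(u)$ vertices. As $G$ is triangle-free, $G=T_{n,2}$, which is excluded.

So $G$ contains a triangle. Since $\lambda\ge\frac12\sqrt{n^2-1}>\frac n2-\frac16$, Proposition 3 gives
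$$\max\Big\{b,\frac{n-1}6\Big\}\ \ge\ \lambda-\frac n3\ >\ \frac{n-1}6 .$$
Hence $b\ge\lambda-\frac n3$, and $6b\ge n$ because $b$ is an integer. It follows that $\lambda\le b+\frac n3\le3b$.

Finally, if $6b=n$, then $n$ is even and $\lambda\le 3b=n/2=\lambda(T_{n,2})$. So $\lambda>\lambda(T_{n,2})$ forces $b>n/6$. $\square$

The proof gives slightly more than Theorem 1: all three bounds hold for every graph that contains a triangle and has $\lambda>\frac n2-\frac16$.

## 3. The edge-spectral bounds

In [5], Theorem 1 is deduced from the following result. We include a proof to show that Lemma 2 removes the need for the charging inequality here too. The argument for (a) is that of [5]. Part (b) combines Lemma 2 with the fact that every cut misses an edge of each triangle, an observation also used for the classical theorem in [4].

**Theorem 4** ([5, Theorems 1.5 and 1.6]). *Suppose that $G$ has no isolated vertices.*

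*(a) We have $b\ge2\lambda-\frac{2m}\lambda$, with equality exactly when $G$ is complete bipartite or regular complete multipartite.*

*(b) If $\lambda^2\ge m$ and $G$ is not complete bipartite, then $b\ge\lambda-\frac{2m}{3\lambda}$.*

*Proof.* Let $c_u$ and $t_u$ count the edges with exactly one end and with both ends in $N(u)$, respectively. Thus $t_u$ is the number of triangles through $u$, and (2) reads
$$\lambda^2=\sum_u p_u(c_u+2t_u).\tag{3}$$

(a) We have $c_u+t_u\le m$, $t_u\le b\,d(u)/2$ and $\sum_up_ud(u)=\lambda$. So (3) gives $\lambda^2\le m+b\lambda/2$, as required.

Equality holds exactly when, for each $u$ with $p_u>0$, every edge meets $N(u)$ and every edge at $u$ lies in $b$ triangles. The first condition, for a single $u$, makes $G$ connected, so all $p_u$ are positive. It then says that no vertex is nonadjacent to both ends of an edge, that is, $G$ is complete multipartite. The second condition says that any two parts have total size $n-b$. This means that there are just two parts or that all parts have equal size.

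(b) If $b=0$, then equality holds in (a), so $G$ is complete bipartite, which is excluded. If $b\ge\lambda$, the claim is trivial. Assume therefore that $0<b<\lambda$.

Let $t$ be the number of triangles and $s$ the largest $p$-weight of a triangle. Then $\sum_up_ut_u\le st$, and Lemma 2 gives $(\lambda-b)s\le1$. Every triangle has an edge that does not cross the cut defined by $N(u)$, so $c_u\le m-t/b$. Now (3) and $3t\le bm$ give
$$0\ \le\ \lambda^2-m\ \le\ \frac tb\,(2bs-1)\ \le\ \frac m3\,(2bs-1),$$
where the first two inequalities show that $2bs-1\ge0$. Thus $3\lambda^2\le2m(1+bs)$. Multiplying by $\lambda-b$, we obtain
$$3\lambda^2(\lambda-b)\le2m\big(\lambda-b+b(\lambda-b)s\big)\le2m\lambda,$$
which is the claim. $\square$

## 4. Larger cliques

The argument of Section 2 is not special to triangles. For $r\ge2$, let $b_r$ be the largest number of common neighbours of an $r$-clique, or $0$ if there is no $r$-clique. Thus $b_2=b$. I am not aware of an earlier statement of the following bound for $r\ge3$.

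**Theorem 5.** *If $\lambda>(1-\frac1r)n$, then*
$$b_r\ \ge\ \lambda-\frac{r-1}{r+1}\,n\ >\ \frac{r-1}{r(r+1)}\,n .$$

*Proof.* We may assume $b_r\le\lambda$. Define $f$, $x$, $\rho$ and $S$ as in Proposition 3, but with $\beta=b_r$. Then (1) holds, and $\rho\ge f(p)\ge(\lambda-\beta)/n$. Hence
$$x^{\mathsf T}Ax=\rho+\beta\|x\|^2\ge\frac\lambda n>1-\frac1r .$$
The Motzkin–Straus theorem [6] states that $x^{\mathsf T}Ax\le1-\frac1r$ for every weighting of a $K_{r+1}$-free graph. So $G[S]$ contains an $(r+1)$-clique. Let $K$ be one of maximum weight.

For $v\in K$, the common neighbours of $K\setminus\{v\}$ have total weight at most $\beta x_v$. A vertex with $k$ neighbours in $K$ lies in $\binom kr$ of these common neighbourhoods, and $k\le r-1+\binom kr$ for $0\le k\le r+1$. Averaging this inequality with weights $x$ and using (1) gives
$$(r+1)\rho+\beta x(K)=\sum_{v\in K}x(N(v))\le r-1+\beta x(K).$$
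Thus $(\lambda-\beta)/n\le\rho\le\frac{r-1}{r+1}$. $\square$

**Sharpness.** The following examples extend those for $r=2$ in [5, Section 3]. Let $H_s$ have vertex set $[r+1]\times[s]$, with two vertices adjacent when they differ in both coordinates. For $s\ge r^2$ it has $n=(r+1)s$, $\lambda=r(s-1)$ and $b_r=s-r$. For $s>r^2$ it satisfies the hypothesis of Theorem 5 and attains the first bound.

For the constant in the second bound, take $H_{r^2}$, whose degree is exactly $1-\frac1r$ times its order. Replace each vertex of one $(r+1)$-clique by $k+1$ independent copies, and every other vertex by $k$ independent copies. The resulting graph has
$$2m=\Big(1-\frac1r\Big)n^2+\frac{r+1}r,$$
so $\lambda\ge 2m/n>(1-\frac1r)n$. It also has $n>k(r+1)r^2$ and $b_r\le(k+1)(r^2-r)$. Letting $k\to\infty$ shows that $\frac{r-1}{r(r+1)}$ is best possible.
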